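\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\nr}{\medskip\noindent\refstepcounter{satz}{\bf\thesatz}\ }
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\spm}{{\rm Sp}}

\begin{document}

\begin{center}{\bf Short Proofs Of Functoriality And Finiteness\\ For The De Rham Cohomology Of Rigid Spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that Grosse-Kl\"onne's de Rham cohomology of a rigid space is independent of the embedding used to define it, and is a functor. The tools are termwise integration and Newton's iteration. We then obtain his finiteness theorem by a compactness argument, without assuming the finiteness of any other cohomology theory.
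\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Fix a complete, non-trivially valued non-archimedean field $k$ of characteristic zero. Let $\phi:T\to S'$ be a closed immersion of rigid spaces, where $S'$ is associated with a smooth dagger space $S$. In \cite{gk}, Grosse-Kl\"onne defines
$$R\Gamma_{dR}(T)=R\Gamma(T,\phi^{-1}\Omega_S^\bullet).$$
The main result of that paper, on which the others depend, is that this is well defined and functorial (\cite{gk} 1.6). We prove it in the following form.

\medskip\noindent{\bf Theorem A} (= \ref{main}). {\it Every rigid space $T$ carries a complex of sheaves ${\cal K}_T$, contravariant in $T$, which for every $(S,\phi)$ is canonically quasi-isomorphic to $\phi^{-1}\Omega_S^\bullet$. Thus $R\Gamma_{dR}(T)$ is independent of $(S,\phi)$ and is a functor in $T$. It does not change on passing to $T_{red}$. If a morphism $T_1\to T_2$ is covered by a morphism of dagger spaces $\beta:S_1\to S_2$, it acts by pull-back of forms along $\beta$.}

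\medskip
We also reprove the finiteness theorem \cite{gk} 3.1. The quasi-dagger hypothesis made there is not needed.

\medskip\noindent{\bf Theorem B} (= \ref{fin}). {\it Let $k$ be discretely valued. Let $L$ be a quasi-compact rigid space, $M\subset L$ quasi-compact open and $N\subset L$ Zariski closed. Then every $H^q_{dR}(L-(M\cup N))$ is finite dimensional.}

\medskip
The proof of independence in \cite{gk} 1.3, 1.4 trivializes a smooth morphism near $T$. It compactifies an \'etale morphism to find a section, applies Kiehl's tubular neighbourhood theorem \cite{kidr}, and twice uses Bosch's Artin approximation theorem \cite{bo} to restore overconvergence. For smooth affinoids there is a related argument in \cite{liu} 2.1. Vezzani \cite{ve} treats smooth spaces through an equivalence of categories of motives. The analytic de Rham stack \cite{rc}, \cite{ablrs} gives an intrinsic definition based on condensed mathematics.

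We neither trivialize a general smooth morphism nor look for a section through $T$. We only add a factor $Y$ to the ambient space. If $Y$ is an affine space, small neighbourhoods of $T$ are visibly families of polydisks, and their centres can be moved to overconvergent ones. Any other smooth affinoid $Y$ is a retract of an open subset of an affine space, and a retract of an isomorphism is an isomorphism. Functoriality comes from using all functions on $T$ as coordinates, a device known from rigid cohomology \cite{ccmt}.

The finiteness theorem is reduced in \cite{gk} to the main theorem of \cite{gkfin}. The latter uses ${\cal D}$-modules, Gysin and trace maps, two applications of de Jong's theorem, and the finiteness of Monsky--Washnitzer cohomology \cite{bert}, \cite{meb}. The motivic proof in \cite{ve}, which also allows non-discrete valuations, rests on Ayoub's theorem on generators for rigid motives \cite{ay}.

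From \cite{gk} and \cite{gkfin} we keep the geometric reductions (resolution of singularities, algebraization and one alteration) and the description of the tubes of semistable strata as products. The cohomological part is replaced by one observation. The direct image of the de Rham complex under the valuation map of a semistable pair is locally constant on the faces of a polyhedron. Its cohomology therefore stabilizes on small neighbourhoods of a point, and the argument of Cartan--Serre \cite{cs} and Kiehl \cite{kiend} makes it finite dimensional. This way of obtaining finite stalks follows Kashiwara's proof of constructibility for holonomic systems \cite{ka}. The valuation map is a coarse form of the retraction onto the skeleton \cite{be99}, \cite{grw}.

Section 0 fixes conventions and section 1 proves Theorem A. Theorem B is proved for semistable pairs in section 2 and in general in section 3. We do not treat the comparison theorems and Gysin sequences of \cite{gk}. No result of \cite{gk} or \cite{gkfin} is used.

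\addtocounter{section}{-1}
\section{Dagger spaces and tubes}

\nr\label{conv} As in \cite{gk}, all spaces are quasi-separated. Put $\Gamma^*=|k^*|\otimes\mathbb Q$; radii of disks and annuli lie in $\Gamma^*$. Let $T_n(\rho)$ be the ring of functions on the closed $n$-dimensional polydisk of radius $\rho$, and let $W_n=\bigcup_{\rho>1}T_n(\rho)$. We write ${\bf D}^n=\spm(W_n)$ for the dagger unit polydisk and ${\bf A}^n$ for the dagger affine space.

We use the following foundations from \cite{gkdag}, sections 1--3. A dagger algebra $A$ is dense in its affinoid completion $A'$, which is faithfully flat over it. Any $n$ elements of $A$ of supremum seminorm at most $1$ define a morphism $\spm(A)\to{\bf D}^n$. A dagger space $S$ and its associated rigid space $S'$ have the same $G$-topology, so we identify their sheaves. The affinoid dagger subdomains form a basis of this topology, and coherent modules are acyclic on them.

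Sheaves on a rigid space $T$ are the same as sheaves on its adic space $T^{ad}$. If $T$ is quasi-compact, then $T^{ad}$ is spectral, and each of its non-empty constructible subsets contains a point of $T$ (\cite{hu93} sections 3 and 4, \cite{hu96} 1.1.11). The next lemma is well known; for (a) compare \cite{kisin}, section 2. For tuples, $|.|$ denotes the maximum norm.

\begin{lem}\label{tube}
(a) Let $X$ be an affinoid rigid space and $f$ a finite tuple of functions on it. Every admissible open $U$ containing $Z=\{f=0\}$ contains $\{|f|\le|c|\}$ for some $c\in k^*$.

(b) Let $S$ be a dagger space and $\phi:T\to S'$ a closed immersion. The sets $\phi^{-1}(U)$, for $U\subset S$ affinoid open, form a basis of the $G$-topology of $T$.
\end{lem}

\pf (a) As $Z$ is quasi-compact, we may assume that $U$ is a finite union of rational subdomains. The constructible subsets $\{|f|\le|c|\}-U^{ad}$ of $X^{ad}$ are nested. Their intersection is $Z^{ad}-U^{ad}$, which is constructible in $Z^{ad}$ and contains no point of $Z$, hence is empty. The constructible topology is compact, so one of these subsets is empty.

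(b) It suffices to obtain every rational subdomain $V=\{|b_i|\le|b_0|\mbox{ for all }i\}$ of a set $\phi^{-1}(U)$. Choose $c\in k^*$ with $|c|\le|b_0|$ on $V$. Choose $a_i\in{\cal O}_S(U)$ with $|\phi^*a_i-b_i|<|c|$ on $\phi^{-1}(U)$. Then $V$ is the preimage of the rational subdomain of $U$ given by $|c|\le|a_0|$ and all $|a_i|\le|a_0|$.\qed

\section{Independence and functoriality}

\nr Let $Y$ be a smooth dagger space and $g:T\to Y'$ any morphism of rigid spaces. Put
$$P(g)=\varinjlim_{U\supset g(T)}\Omega_Y^\bullet(U),$$
the limit being over admissible open subsets of $Y$. This complex is contravariant in $(T,Y,g)$. It does not change if $Y$ is replaced by an admissible open subset containing $g(T)$. By definition, $g^{-1}\Omega_Y^\bullet$ is the sheafification of $V\mapsto P(g|_V)$. For a morphism into a product, with components $\phi$ and $g$, we write $P(\phi,g)$.

\begin{lem}\label{int}
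Let $U$ be a smooth affinoid dagger space and $A$ a closed dagger disk, resp. annulus, with coordinate $t$. The inclusion of $\Omega^\bullet(U)$, resp. of $\Omega^\bullet(U)\oplus\frac{dt}t\wedge\Omega^{\bullet-1}(U)$, into $\Omega^\bullet(U\times A)$ is a quasi-isomorphism.
\end{lem}

\pf Expand a form as $\omega=\sum_mt^m(\alpha_m+\frac{dt}t\wedge\beta_m)$ with forms $\alpha_m,\beta_m$ on $U$. For a disk, $m\ge0$ and $\beta_0=0$. Put $h\omega=\sum_{m\ne0}t^m\beta_m/m$. This is again overconvergent, because $|1/m|$ grows at most polynomially. The operator ${\rm id}-dh-hd$ is the projection onto the term $m=0$.\qed

\begin{pro}\label{key}
Let $S$ and $Y$ be smooth affinoid dagger spaces, $\phi:T\to S'$ a closed immersion and $g:T\to Y'$ any morphism. The projection $S\times Y\to S$ induces a quasi-isomorphism $P(\phi)\to P(\phi,g)$.
\end{pro}

\pf We first prove this with ${\bf A}^n$ in place of $Y$; call its coordinates $t$. Let $f$ be a finite tuple in ${\cal O}(S')$ defining $T$, and lift $g$ to $b\in{\cal O}(S')^n$. By \ref{tube}(a), applied to $S'$ and to its product with a large polydisk, the sets
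$$S_c=\{|f|\le|c|\},\qquad E_c=\{|f|\le|c|,\ |t-b|\le|c|\}\qquad(c\in k^*)$$
are cofinal among the neighbourhoods of $T$ in $S$ and in $S\times{\bf A}^n$ respectively.

Fix $c$. The two sets do not change if $f$ and $b$ are modified by functions bounded by $|c|$. By density we may replace $f$ by a tuple in ${\cal O}(S)$, and $b$ by some $a\in{\cal O}(S)^n$. So $S_c$ and $E_c$ are affinoid dagger spaces, and
$$S_c\times{\bf D}^n\longrightarrow E_c,\qquad(x,u)\mapsto(x,a(x)+cu)$$
is an isomorphism of dagger spaces over $S_c$. By \ref{int}, the pull-back $\Omega^\bullet(S_c)\to\Omega^\bullet(E_c)$ is a quasi-isomorphism. This map does not involve the choice of $a$, so we can pass to the limit over $c$.

In general, choose a closed immersion $Y\subset{\bf D}^n$. By \ref{newton} below it factors as $i:Y\to U$ with $U$ open in ${\bf D}^n$, and there is $r:U\to Y$ with $ri={\rm id}$. We get maps
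$$P(\phi,g)\stackrel{r^*}{\longrightarrow}P(\phi,i'g)\stackrel{i^*}{\longrightarrow}P(\phi,g)$$
which compose to the identity and commute with the maps from $P(\phi)$. Hence the cone of $P(\phi)\to P(\phi,g)$ is a direct summand of the cone of $P(\phi)\to P(\phi,i'g)$. The latter is acyclic by the first case.\qed

\begin{lem}\label{newton}
A smooth closed dagger subspace $Y\subset{\bf D}^n$ is a retract of an affinoid open dagger subspace of ${\bf D}^n$ containing it.
\end{lem}

\pf Let the tuple $h=(h_i)$ generate the ideal $I\subset W_n$ of $Y$. By smoothness, $d:I/I^2\to\bigoplus_j(W_n/I)\,dx_j$ is injective with projective cokernel; this can be checked after completion. Choose a left inverse, and let $v_j\in I$ represent the image of $dx_j$. Then
$$h_i-\sum_jv_j\,\partial h_i/\partial x_j\in I^2.$$
These relations, and the relations $v_j\in I$, involve finitely many series. They therefore hold in some $T_n(\rho)$ with $\rho>1$. By Taylor's formula there is a $C\ge1$ such that, for $|x|\le\rho$,
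$$|v(x)|\le C|h(x)|,\qquad\mbox{and}\qquad|h(x-v(x))|\le C|h(x)|^2\quad\mbox{if }|v(x)|\le1.$$
Choose $\delta\in|k^*|$ with $\theta=C\delta<1$. Then $\Phi(x)=x-v(x)$ maps the rigid affinoid $B=\{|x|\le\rho,\ |h(x)|\le\delta\}$ into itself. Its iterates satisfy
$$|h\circ\Phi^s|\le\theta^s\delta,\qquad|\Phi^{s+1}-\Phi^s|\le\theta^{s+1}.$$
Since $B$ is reduced, ${\cal O}(B)$ is complete for the supremum norm (\cite{bgr} 6.2.4/1). So the $\Phi^s$ converge to some $r\in{\cal O}(B)^n$. We have $h\circ r=0$ and $|r(x)-x|<1$, and $r(x)=x$ whenever $h(x)=0$.

Let $U=\{|x|\le1,\ |h(x)|\le\delta^2\}$. As $1<\rho$ and $\delta^2<\delta$, the components of $r$ are overconvergent on $U$. They are bounded by $1$ there, so they define a morphism of dagger spaces $U\to{\bf D}^n$. Since $U$ and $Y$ are reduced, it factors through $Y$ and is the identity on $Y$.\qed

\nr\label{def} Let $V$ be a rigid space. A finite subset $F\subset{\cal O}(V)$ defines a morphism $e_F:V\to({\bf A}^F)'$ to the affine space with coordinates $x_f$, $f\in F$. Let $\gamma:V_1\to V$ be a morphism, and let $F_1\subset{\cal O}(V_1)$ be a finite set containing $\gamma^*F$. The substitution $x_f\mapsto x_{\gamma^*f}$ is a linear map ${\bf A}^{F_1}\to{\bf A}^F$ covering $\gamma$, so it induces $P(e_F)\to P(e_{F_1})$. These maps are compatible with composition. For $\gamma={\rm id}$ they form a direct system, and its limit is a contravariant functor in $V$.

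For a rigid space $T$, let ${\cal K}_T$ be the sheafification of
$$V\mapsto\varinjlim_FP(e_F).$$
Its formation commutes with restriction to admissible open subsets. A morphism $\gamma:T_1\to T_2$ induces a map of complexes $\gamma^*:\gamma^{-1}{\cal K}_{T_2}\to{\cal K}_{T_1}$, compatibly with composition.

\begin{satz}\label{main}
(a) For a smooth dagger space $S$ and a closed immersion $\phi:T\to S'$, there is a canonical isomorphism $\phi^{-1}\Omega_S^\bullet\cong{\cal K}_T$ in the derived category of sheaves of $k$-vector spaces on $T$.

(b) Given two such embeddings, let $\gamma:T_1\to T_2$ and $\beta:S_1\to S_2$ satisfy $\beta'\phi_1=\phi_2\gamma$. Under (a), $\gamma^*$ corresponds to pull-back of forms along $\beta$.

(c) For a closed immersion $i:Z\to T$, the map $i^{-1}{\cal K}_T\to{\cal K}_Z$ is a quasi-isomorphism. In particular $R\Gamma(T,{\cal K}_T)\cong R\Gamma(T_{red},{\cal K}_{T_{red}})$.
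\end{satz}

\pf For $V\subset T$ admissible open, the two projections of $S\times{\bf A}^F$ give maps of complexes of presheaves
\begin{equation}
P(\phi|_V)\longrightarrow\varinjlim_FP(\phi|_V,e_F)\longleftarrow\varinjlim_FP(e_F).\tag{$*$}
\end{equation}
Suppose $V=\phi^{-1}(U)$ with $U\subset S$ affinoid. Then $V\to U'$ is a closed immersion and each $e_F$ lands in a polydisk. So the left arrow is a quasi-isomorphism by \ref{key}. Once $F$ contains a system of affinoid generators of ${\cal O}(V)$, the map $e_F$ is a closed immersion into a polydisk of suitable radii. So the right arrow is a quasi-isomorphism by \ref{key}, with the roles of the factors exchanged. These $V$ form a basis by \ref{tube}(b), and sheafification is exact. This proves (a).

The diagram $(*)$ is natural in $(T,S,\phi)$; on the middle term, use the product of $\beta$ with the linear maps of \ref{def}. This proves (b).

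Assertion (c) is local, so we may embed $T$ in a polydisk $S$. Then apply (b) to $\gamma=i$ and $\beta={\rm id}_S$.\qed

\medskip
This proves Theorem A. The identifications and the maps of functoriality in \cite{gk} are built from pull-backs along projections, so by (b) they agree with ours. From now on we put $H^q_{dR}(T)=H^q(T,{\cal K}_T)$ for every rigid space $T$. Since $(*)$ is natural, this also agrees with the \v Cech construction from local embeddings indicated in \cite{gk} 1.7.

\section{Semistable pairs}

From now on $k$ is discretely valued, with valuation ring $R$, uniformizer $\pi$ and residue field $\bar k$. For a subscheme $Y$ of the special fibre of an $R$-scheme of finite type, $]Y[$ denotes its tube, the set of points specializing into $Y$.

\nr\label{dict} Let $X$ be a smooth projective $k$-scheme, with associated rigid, dagger and Berkovich spaces $X^{an}$, $X^\dagger$ and $X^b$. For a subset $E$ of the compact space $X^b$, let $H^q(E)$ be the hypercohomology of the topological restriction $\Omega^\bullet_{X^b}|_E$. We recall two standard comparisons.

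First, for open $E$ the group $H^q(E)$ can be computed in the $G$-topology, with ordinary analytic forms (\cite{be93} 1.3.6).

Second, let $T=L-(M\cup N^{an})$, with $L,M\subset X^{an}$ quasi-compact open and $N\subset X$ closed. Let $T^b\subset X^b$ be the corresponding locally closed subset. Then, compatibly with restriction,
$$H^q_{dR}(T)=H^q(T,\Omega^\bullet_{X^\dagger})=H^q(T^b).$$
The first equality is \ref{main}. For the second, let $V\subset X^\dagger$ be affinoid open. Its affinoid enlargements $V_\rho$ give a fundamental system of neighbourhoods of the compact set $V^b$. By Tate's theorem, $\Omega^p_{X^b}|_{V^b}$ is therefore acyclic, with sections $\varinjlim\Omega^p(V_\rho)=\Omega^p_{X^\dagger}(V)$. Now take a locally finite covering of the paracompact space $T^b$ by such sets $V^b$. It gives an admissible covering of $T$, and both sides are computed by the same \v Cech complex.

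\begin{lem}\label{cs}
Let $O_1\supset O_2\supset O_3$ be open subsets of $X^b$, each relatively compact in the preceding one. If the restriction maps $H^q(O_1)\to H^q(O_2)\to H^q(O_3)$ are bijective, these spaces are finite dimensional.
\end{lem}

\pf As $X^b$ has no boundary, there are finitely many pairs of strictly affinoid domains $B_i\subset\subset A_i\subset O_1$ such that the interiors of the $B_i$ cover the closure of $O_2$. Cover $O_3$ by a third finite family of affinoids, each contained in $O_2$ and in some $B_i$. Let $C_1\to C_2\to C_3$ be the total \v Cech--de Rham complexes of $(A_i)$, of $(B_i)$ and of the third family, formed with ordinary analytic forms. They are complexes of Banach spaces, and restriction gives maps
$$H^q(O_1)\to H^q(C_1)\to H^q(C_2)\to H^q(O_2)\to H^q(C_3)\to H^q(O_3).$$
Let $Z_j\subset C_j^q$ be the space of cocycles, with the induced maps $u:Z_1\to Z_2$ and $p:Z_2\to H^q(O_2)$. By hypothesis $pu$ is surjective and $H^q(O_2)\to H^q(C_3)$ is injective. So $\ker p$ is the image of the Banach space
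$$G=\{(z,w)\in Z_2\times C_3^{q-1}\ ;\ z\mbox{ restricts to }dw\}$$
under the first projection $g$. Moreover $u+g:Z_1\oplus G\to Z_2$ is surjective.

Because $B_i\subset\subset A_i$, the map $C_1^q\to C_2^q$ is a limit of maps of finite rank for the operator norm (cf. \cite{kiend}). So is $u$, since closed subspaces of $k$-Banach spaces have topological complements (\cite{sch} 10.5). Surjectivity is an open condition on maps between Banach spaces. Hence $u_0+g$ is surjective for some $u_0$ of finite rank, and $H^q(O_2)=pu_0(Z_1)$.\qed

\nr\label{ss} Let $({\cal X},D)$ be a projective strictly semistable pair over $R$ (\cite{dj} 6.3, 6.4). Let $D_1,\ldots,D_m$ be the irreducible components of $D$, of which $D_1,\ldots,D_r$ make up the special fibre. For $I\subset\{1,\ldots,m\}$ meeting $\{1,\ldots,r\}$, put
$$Y_I=\bigcap_{i\in I}D_i-\bigcup_{i\notin I}D_i,\qquad{\cal P}_I={\rm Spec}\Big(R[t_i]_{i\in I}\Big/\Big(\pi-\prod_{i\in I,\,i\le r}t_i\Big)\Big).$$
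Each point of $Y_I$ has an affine open neighbourhood in ${\cal X}-\bigcup_{i\notin I}D_i$ which is \'etale over some ${\cal P}_I\times{\mathbb A}^e_R$, with $t_i$ an equation for $D_i$. We call such an open set an $I$-chart.

Let $X$ be the generic fibre of ${\cal X}$. Define
$$\tau:(X-D)^b\longrightarrow\Delta=\{v\in[0,\infty)^m\ ;\ v_1+\ldots+v_r=1\}$$
by $|t_i(x)|=|\pi|^{\tau_i(x)}$, where $t_i$ is any equation for $D_i$ near the specialization of $x$. The same formula defines a continuous map from the compact space $X^b$ to $[0,\infty]^m$, under which the preimage of $\Delta$ is $(X-D)^b$. So $\tau$ is proper. The open faces of $\Delta$ are the sets $\Delta_I=\{v\in\Delta\,;\ v_i>0\Leftrightarrow i\in I\}$. We have $\tau(x)\in\Delta_I$ exactly when $x$ specializes into $Y_I$.

\begin{pro}\label{semi}
If $C\subset\Delta$ is a locally closed union of open faces, every $H^q(\tau^{-1}C)$ is finite dimensional.
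\end{pro}

\pf Put ${\cal F}=R\tau_*\Omega^\bullet$. By topological proper base change, $H^q(Q,{\cal F})=H^q(\tau^{-1}Q)$ for every locally closed $Q\subset\Delta$.

\smallskip
(1) {\it The cohomology sheaves of ${\cal F}$ are locally constant on each $\Delta_I$.}

Choose $i_0\in I$ with $i_0\le r$. The $v_i$ with $i\in I-\{i_0\}$ identify $\Delta_I$ with an open subset of some ${\mathbb R}^s$. By a box we mean a product $Q\subset\Delta_I$ of compact intervals with rational end points. The condition $\tau\in Q$ defines a quasi-compact open $T_Q\subset X^{an}$. It also defines a closed dagger polyannulus $A_Q$ with coordinates $t_i$, $i\in I-\{i_0\}$.

We claim that $H^q_{dR}(T_Q)\to H^q_{dR}(T_{Q_1})$ is bijective for boxes $Q_1\subset Q$. Granting this, \ref{dict} shows that $H^q(Q,{\cal F})$ maps bijectively to the stalk of ${\cal H}^q({\cal F})$ at each interior point of $Q$, and (1) follows.

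Cover $Y_I$ by finitely many $I$-charts. Their intersections are again $I$-charts. By the \v Cech spectral sequence, it suffices to prove the claim for the spaces $T_Q\cap\,]Y[$, where $Y=Y_I\cap{\cal U}$ for one $I$-chart ${\cal U}$. Lift the \'etale map $Y\to{\mathbb A}^e_{\bar k}$ to an affine \'etale map ${\cal Y}\to{\mathbb A}^e_R$. Let $V\subset{\cal Y}_k^\dagger$ be the tube of $Y$ in ${\cal Y}$; it is a smooth affinoid dagger space.

Both ${\cal U}$ and ${\cal P}_I\times{\cal Y}$ are \'etale over ${\cal P}_I\times{\mathbb A}^e_R$, and both restrict to $Y$ over $\{t=0\}$. Hence their formal completions along $Y$ are isomorphic over ${\cal P}_I$. A tube is the generic fibre of the formal completion (\cite{djcr} 7.2.5). We thus get isomorphisms of rigid spaces
$$T_Q\cap\,]Y[\ \cong\ (V\times A_Q)',$$
compatible with shrinking $Q$. They need not be overconvergent, but by \ref{main} we may nevertheless compute $H^*_{dR}$ on the dagger space $V\times A_Q$. By \ref{int} the result is $H^*(\Omega^\bullet(V))$ tensored with the exterior algebra on the $dt_i/t_i$, $i\in I-\{i_0\}$. This is independent of $Q$, which proves the claim.

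\smallskip
(2) {\it The stalks of ${\cal H}^q({\cal F})$ are finite dimensional.}

Using $[0,\infty)\cong[0,1)$, regard $\Delta$ as an open union of open faces in the product of a simplex and a cube. Extend ${\cal F}$ by zero, and take a finite triangulation compatible with the faces. We use the following fact (\cite{ks} 8.1.4). Let ${\cal G}$ be a sheaf which is constant on each open simplex, with stalks of any dimension. If $\sigma$ is the open simplex containing a point $v$ and ${\rm st}(\sigma)$ is its open star, then
\begin{equation}
R\Gamma({\rm st}(\sigma),{\cal G})={\cal G}_v.\tag{$**$}
\end{equation}
This extends to bounded below complexes with such cohomology sheaves, so by (1) it applies to ${\cal F}$. Repeated subdivision gives three stars around a given $v\in\Delta$, each relatively compact in the preceding one. Since $\tau$ is proper, their preimages satisfy the hypotheses of \ref{cs}. This proves (2).

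\smallskip
(3) Write $C=C_0\cap U$, where $C_0$ is closed in $\Delta$, $U$ is open, and both are unions of open faces. Let ${\cal G}$ be the extension by zero of ${\cal F}|_{C_0}$. Then $H^q(C,{\cal F})=H^q(U,{\cal G})$. The set $U$ is a finite union of open stars, and a non-empty intersection of open stars is an open star. By $(**)$ and (2), all terms of the resulting \v Cech spectral sequence are finite dimensional.\qed

\section{Finiteness}

\nr\label{geo} The reduction to \ref{semi} uses four geometric results.

\smallskip
(a) Let $Y$ be the spectrum of an affinoid integral domain and $N\subsetneq Y$ a closed subset. There is a blow-up of $Y$ with nowhere dense centre which is regular, and in which the preimage of $N$ is the support of a divisor with strict normal crossings (\cite{te} 1.1).

(b) An affinoid which is \'etale over $\spm(k\langle x_1,\ldots,x_n\rangle)$ has an algebra of the form $k\langle x,y_1,\ldots,y_l\rangle/(g_1,\ldots,g_l)$, where the $g_i$ are polynomials and $\det(\partial g_i/\partial y_j)$ is a unit in the quotient (\cite{ay} 1.1.51; cf. \cite{hu96} 1.7).

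(c) Let ${\cal X}$ be a flat projective $R$-scheme. A quasi-compact open subset of ${\cal X}_k^{an}$ becomes the tube of an open subset of the special fibre after a blow-up with centre in the special fibre (\cite{bl} 4.4).

(d) Let ${\cal X}$ be integral, flat and projective over $R$, and let $E\subsetneq{\cal X}$ be a closed subset containing the special fibre. There is an alteration ${\cal X}_1\to{\cal X}$ such that ${\cal X}_1$ and the reduced preimage of $E$ form a projective strictly semistable pair over the valuation ring of a finite extension $k_1$ of $k$ (\cite{dj} 6.5).

\begin{lem}\label{desc}
Let $f:T_1\to T$ be a quasi-compact morphism of rigid spaces, $Z\subset T$ Zariski closed and $Z_1=f^{-1}(Z)$. Suppose that $f_0:T_1-Z_1\to T-Z$ is an isomorphism, or is associated with a finite \'etale surjection of smooth dagger spaces. If the de Rham cohomology groups of $T_1$, $Z_1$ and $Z$ are finite dimensional, so are those of $T$.
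\end{lem}

\pf We work on the adic spaces. Let $j$ and $j_1$ be the inclusions of $T-Z$ and $T_1-Z_1$. By \ref{main}(c) there is a long exact sequence
$$\ldots\to H^q(T,j_!{\cal K}_{T-Z})\to H^q_{dR}(T)\to H^q_{dR}(Z)\to\ldots,$$
and likewise for $(T_1,Z_1)$. So it suffices to show that $j_!{\cal K}_{T-Z}$ is a direct summand of $Rf_*j_{1!}{\cal K}_{T_1-Z_1}$.

By continuity of the cohomology of spectral spaces, the stalk of $Rf_*{\cal G}$ at a point $z$ is the cohomology of ${\cal G}$ on the preimage of the set of generizations of $z$. For $z\in Z$ this preimage lies in $Z_1$, since a function vanishing at $z$ vanishes at its generizations (\cite{hu96} 1.1.10). Hence $Rf_*j_{1!}=j_!Rf_{0*}$.

It remains to see that ${\cal K}_{T-Z}$ is a direct summand of $Rf_{0*}{\cal K}_{T_1-Z_1}$. This is clear if $f_0$ is an isomorphism. In the other case, \ref{main} identifies the two complexes with the dagger complexes $\Omega^\bullet$ and $Rf_{0*}\Omega^\bullet=f_{0*}\Omega^\bullet$. The trace divided by the degree gives a splitting.\qed

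\begin{satz}\label{fin}
Let $L$ be a quasi-compact rigid space, $M\subset L$ quasi-compact open and $N\subset L$ Zariski closed. Then $H^q_{dR}(L-(M\cup N))$ is finite dimensional for every $q$.
\end{satz}

\pf Call $(L,N)$ {\it good} if the cohomology groups of $L_0-(M\cup N)$ are finite dimensional for all quasi-compact open $L_0,M\subset L$. This property passes to quasi-compact open subsets. By the \v Cech spectral sequence, it can be checked on a finite covering by such subsets.

We show by induction on $d$ that all pairs with $\dim L\le d$ are good, starting from the empty space. By \ref{desc} and the induction hypothesis we may replace $(L,N)$ by $(L_1,f^{-1}N)$, whenever $f:L_1\to L$ and $Z\subset L$ are as in \ref{desc} and both $Z$ and $f^{-1}Z$ have dimension less than $d$.

\smallskip
(1) {\it Suppose $L=X^{an}$ for an integral projective $k$-scheme $X$, and $N\subsetneq X$ is algebraic.}

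Let $L_0$ and $M$ be given. By \ref{geo}(c), there is an integral projective model ${\cal X}$ of $X$ whose special fibre contains closed subsets $E$ and $E'$ with $L-L_0=\,]E[$ and $L-M=\,]E'[$. After blowing them up, we may assume that $E$ and $E'$ are supports of Cartier divisors on ${\cal X}$. Apply \ref{geo}(d) to the union of the special fibre and the closure of $N$. We get a pair $({\cal X}_1,D)$, for which we use the notation of \ref{ss}, and a map $f:X_1\to X$ of generic fibres.

The preimages of $E$ and $E'$ are divisors contained in the special fibre. So they equal $\bigcup_{i\in J}D_i$ and $\bigcup_{i\in J'}D_i$ for some $J,J'\subset\{1,\ldots,r\}$. Put $T=L_0-(M\cup N)$. Then $(f^{-1}T)^b=\tau^{-1}(C)$ with
$$C=\{v\in\Delta\ ;\ v_i=0\mbox{ for all }i\in J,\ \ v_i>0\mbox{ for some }i\in J'\}.$$
By \ref{dict} and \ref{semi}, the groups $H^q_{dR}(f^{-1}T)$ are finite dimensional. The passage from $k$ to $k_1$ is harmless, as it does not change the de Rham complex of $X_1^\dagger$. Finally, $f$ is finite \'etale over a dense smooth open subscheme $X-Z$. So \ref{desc} and the induction hypothesis give the finiteness for $T$.

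\smallskip
(2) {\it The general case.}

We may assume that $L$ is affinoid and, by \ref{main}(c), reduced. We may discard the irreducible components contained in $N$. Apply \ref{geo}(a) to each remaining component, analytify, and replace $L$ by the disjoint union of the results. Now $L$ is smooth and $N$ is a divisor with strict normal crossings.

Localizing again, we may assume that $L$ is a connected affinoid, \'etale over $\spm(k\langle x_1,\ldots,x_n\rangle)$ with $n\le d$, and that $N=\{x_1\cdots x_s=0\}$. By \ref{geo}(b), $L$ is then an affinoid open subset of the analytification of a connected affine scheme \'etale over ${\mathbb A}^n_k$. Let $X$ be a projective closure of that scheme. The closure of $\{x_1\cdots x_s=0\}$ in $X$ meets $L$ in $N$, so $(L,N)$ is good by (1).\qed

\medskip\noindent{\bf Remark:} Take for $L$ the tube of the special fibre of a smooth affine $R$-scheme, and let $M=N=\emptyset$. Then \ref{fin} is the finiteness of Monsky--Washnitzer cohomology, which here appears as a consequence.

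\end{document}
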